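\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\setlist{noitemsep,topsep=5pt,leftmargin=*}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Uniform sampling is not optimal in the supermarket model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Consider $n$ identical servers and a probability vector $x$ on the edges of the complete $L$-uniform hypergraph on these servers. Each job draws an edge according to $x$ and joins the shortest queue in it, with fair tie-breaking. The uniform vector is commonly expected to be the best choice. Cardinaels, Borst and Van Leeuwaarden made this a conjecture for the related model of redundancy scheduling, where light-traffic results of Brosch, Laurent and Steenkamp and of Polak support it.

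We prove that in the supermarket model itself the expectation is false, for every $L\ge2$. At most loads close to $1$, and for all large $n$, some non-uniform vector has a strictly smaller mean response time than the uniform one. It can be chosen so that it also lowers a prescribed quantile of the queue length by a prescribed constant. Both facts follow from a theorem that realizes, in heavy traffic, any mixture of shifted copies of the uniform queue-length profile with the right average shift. The largest possible saving tends to exactly one job per server as $L\to\infty$.

\section{Introduction}

This paper takes up the question behind the work of Cardinaels, Borst and Van Leeuwaarden~\cite{CBL}, Brosch, Laurent and Steenkamp~\cite{BLS} and Polak~\cite{Polak}: if each job samples a few out of many identical servers, is it best to sample uniformly? These authors study redundancy scheduling, where in light traffic the question becomes one of minimizing a graph-based polynomial. The question originates in the supermarket model, where heuristics and simulations have long suggested that the answer is yes~\cite{Mthesis,Turner,Gast}. We show that it is no.

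Let $n\ge L\ge2$, let $E$ be the set of $L$-element subsets of $[n]=\{1,\dots,n\}$, and put $m:=|E|$. Write $\Delta_m$ for the simplex of probability vectors $x=(x_e)_{e\in E}$ and $x^*$ for the uniform vector. Each of $n$ servers has its own queue and independent exponential service times of mean $1$. Jobs arrive as a Poisson process of rate $n\rho$, with $0<\rho<1$. A job draws $e\in E$ with probability $x_e$ and joins a shortest queue in $e$, chosen uniformly at random if there is a tie.

Let $\pi_x$ be the stationary distribution of the number of jobs at a uniformly chosen server, and let $q(x,\rho)$ be its mean. We put $q(x,\rho)=\infty$ if there is no stationary distribution. By Little's law the mean response time is $q(x,\rho)/\rho$. For a distribution $\mu$ on $\Z$ we write $\mu(\ge k)$ for the mass of $[k,\infty)$, and similarly for other inequalities. Logarithms without a base are natural.

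It is classical~\cite{VDK,Mitz} that $q(x^*,\rho)$ tends to
\[
q^*(\rho):=\sum_{k\ge1}\rho^{(L^k-1)/(L-1)}
\]
as $n\to\infty$. To describe heavy traffic, define for $y\in\R$ the distribution $\nu_y$ on $\Z$, and for each load its \emph{level} $y(\rho)$, by
\begin{equation}\label{nudef}
\nu_y(\ge k):=\exp(-L^{k-y})\quad(k\in\Z),\qquad y(\rho):=\log_L\frac{L-1}{\log(1/\rho)}.
\end{equation}
The mean of $\nu_y$ equals $y+\phi(y)$, where $\phi$ is a \emph{nonconstant} function of period $1$ (Lemma~\ref{philemma}). For all $n$, $\rho$ and $K$, with $y=y(\rho)$, uniform sampling satisfies
\begin{equation}\label{benchmark}
q(x^*,\rho)\ge q^*(\rho)\ge y+\phi(y),\qquad \pi_{x^*}(\ge y-K)\ge\exp(-L^{1-K}),
\end{equation}
by Proposition~\ref{bounds} below. Our main result improves on both quantities at once.

\begin{theorem}\label{main}
Let $L\ge2$ and $K,\varepsilon>0$. There is $\rho_0<1$ such that for every $\rho\in(\rho_0,1)$ and all sufficiently large $n$, some $x\in\Delta_m$ satisfies
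\[
q(x,\rho)\le y(\rho)+\min\phi+\varepsilon\qquad\text{and}\qquad\pi_x(\ge y(\rho)-K)\le\varepsilon .
\]
\end{theorem}

\begin{corollary}\label{cor}
For every $L\ge2$ there is a set $Y\subseteq[0,\infty)$ of asymptotic density $1$ with the following property. If $y(\rho)\in Y$ and $n$ is sufficiently large, then $x^*$ does not minimize the mean response time over $\Delta_m$.
\end{corollary}

We derive these statements from a more general theorem on the queue-length distributions that can be produced by choosing $x$. For distributions on $\Z$, put $\dist(\mu,\mu'):=\sum_{k\in\Z}|\mu(\ge k)-\mu'(\ge k)|$. This bounds the difference of their means.

\begin{theorem}\label{mixture}
Let $L\ge2$ and $R,\varepsilon>0$. There is $\rho_0<1$ such that the following holds for every $\rho\in(\rho_0,1)$ and every probability measure $\alpha$ on $[y(\rho)-R,\,y(\rho)+R]$ with mean $y(\rho)$. For all sufficiently large $n$ there is $x\in\Delta_m$ for which a stationary distribution exists and
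\[
\dist\Big(\pi_x,\int\nu_z\,\alpha(dz)\Big)<\varepsilon .
\]
\end{theorem}

The proof rests on three ideas.
\begin{enumerate}[label=(\alph*)]
\item The fraction of idle servers is $1-\rho$ for every $x$. A large group of servers that has profile $\nu_z$, and whose members are sampled at rate $D\approx L$, has idle fraction about $(L-1)D^{-z}$. When $z$ is large, a change of order $1/z$ in $D$ alters this by a constant factor and leaves the profile almost intact. So groups at different levels can be equally idle, provided that the lower groups are sampled slightly more often.
\item Such an arrangement does not persist by itself, since jobs flow from long queues to short ones. We hold it in place with small groups of servers, which we call \emph{pumps}. A pump is attached to two large groups and forces a difference between their levels. It uses a few edges of large weight, which create correlations between servers.
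\item Pumps work because the relation ``neither side gets more than its share of the jobs'' is not transitive, much as with nontransitive dice. We prove this by showing that a certain entire function is not identically zero (Lemma~\ref{nontrivial}).
\end{enumerate}
For Theorem~\ref{main} we then place almost all servers at two levels at which $\phi$ is minimal.

\begin{remark}
The saving in the mean that we obtain is at most $\max\phi-\min\phi$, asymptotically. This is only about $3\cdot10^{-6}$ for $L=2$, but it tends to $1$ as $L\to\infty$ (Section~\ref{size}). The change in the distribution is large for every $L$. For large $K$, almost all queues exceed $y(\rho)-K$ under $x^*$, and almost none do under $x$. The price is that a small fraction of the queues become very long. Our proof uses compactness and gives no explicit values of $\rho_0$ or $n$.
\end{remark}

\subsection{Motivation}

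Constraints such as data locality often prevent uniform sampling, and one wants to know what is lost. The authors of~\cite{CBL} record the common belief that something is always lost. They note that for the supermarket model it rests on heuristic arguments and simulations. They then turn to redundancy scheduling, in which a job is copied to all servers of its edge and the stationary distribution has a product form. For that model, with $L=2$, they conjecture that $x^*$ makes the number of jobs stochastically smallest. In light traffic this leads to the problem of minimizing
\[
f_d(x)=\sum_{(e_1,\dots,e_d)\in E^d}\ \prod_{i=1}^d\frac{x_{e_i}}{|e_1\cup\dots\cup e_i|}
\]
over $\Delta_m$. For $L=2$, optimality of $x^*$ was proved in~\cite{BLS} for $d\le3$ and in~\cite{Polak} for $d\le9$.

Our results concern the supermarket model and make no statement about $f_d$. They show that the principle behind the conjecture fails in the model that suggested it. They also show that the two usual kinds of evidence can mislead: in the supermarket model, $x^*$ does win in light traffic for $L=2$, and for large $n$ no ring or torus beats it (Proposition~\ref{bounds}).

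\subsection{Background: the supermarket model on graphs}

Mitzenmacher~\cite{Mthesis}, Turner~\cite{Turner} and Gast~\cite{Gast} studied sampling restricted to structures such as rings. Much later work identifies networks that \emph{match} uniform sampling as $n\to\infty$. See Budhiraja, Mukherjee and Wu~\cite{BMW}, and Rutten and Mukherjee~\cite{RM}, who cover all regular compatibility graphs with diverging degrees. In the other direction, Goldsztajn and Ferragut~\cite{GF} give geometric lower bounds on queue-length tails in networks of bounded flexibility. We know of no earlier example in which identical servers with fair tie-breaking do better than under uniform sampling. V\"ocking's scheme for balls and bins~\cite{Vocking} does beat the uniform rule, but it relies on breaking ties unfairly.

The logarithmic growth of $q^*(\rho)$ as $\rho\to1$ is due to Mitzenmacher~\cite{Mitz}; see~\cite{HVH} for extensions. The profiles $\nu_y$ are the critical fixed points of the equations in~\cite{VDK,Mitz}, and this family appears in the recent heavy-traffic analysis of Kalimulina~\cite{Kal}. Small periodic oscillations in lacunary series such as $q^*$ go back to Hardy~\cite{Hardy}.

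Our passage to the limit $n\to\infty$ adapts known methods. It combines propagation of chaos~\cite{Graham,BLP} with a relaxation bound that is uniform in $n$, obtained from monotonicity as in~\cite{RM}. The new ingredients are the pumps and their use in (a).

\subsection{Outline of the paper}

Section~\ref{howto} deduces Theorem~\ref{main} and Corollary~\ref{cor} from Theorem~\ref{mixture}. Section~\ref{general} treats systems with finitely many classes of servers, and Section~\ref{bigproof} contains the proof of Theorem~\ref{mixture}. In Section~\ref{boundsproof} we prove the next proposition, which limits where and by how much $x^*$ can be beaten. Call $x$ \emph{transitive} if the permutations of $[n]$ that preserve $x$ act transitively on $[n]$.

\begin{proposition}\label{bounds}
\begin{enumerate}[label=(\roman*)]
\item If $x$ is transitive, then $\pi_x(\ge k)\ge\rho^{(L^k-1)/(L-1)}\ge\nu_{y(\rho)}(\ge k)$ for all $k\ge0$. In particular, \eqref{benchmark} holds with $x$ in place of $x^*$.
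\item For all $n$, $x$ and $\rho$ we have $q(x,\rho)\ge q^*(\rho)-1-6/\log L$.
\item If $L=2$ and $x\ne x^*$, then $q(x,\rho)>q(x^*,\rho)$ for all sufficiently small $\rho$.
\end{enumerate}
\end{proposition}

Section~\ref{size} discusses the size of the saving, and Section~\ref{extensions} lists open questions.

\section{How to use Theorem~\ref{mixture} to show Theorem~\ref{main}}\label{howto}

The mean of $\nu_y$ is
\begin{equation}\label{Phi}
\Phi(y):=\sum_{k\ge1}e^{-L^{k-y}}-\sum_{k\le0}\big(1-e^{-L^{k-y}}\big).
\end{equation}
Since $\nu_{y+1}$ is $\nu_y$ shifted by $1$, the function $\phi(y):=\Phi(y)-y$ has period $1$.

\begin{lemma}\label{philemma}
The function $\phi$ is real analytic. For $j\ne0$ its $j$-th Fourier coefficient is $\Gamma(1+2\pi ij/\log L)/(2\pi ij)$. In particular, $\phi$ is not constant.
\end{lemma}
\begin{proof}
The series~\eqref{Phi} converge locally uniformly in the strip $|\operatorname{Im}y|<\pi/(2\log L)$. We have $\Phi'(y)=\log L\sum_{k\in\Z}L^{k-y}e^{-L^{k-y}}$. Unfolding the sum and substituting $u=L^{-y}$ gives
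\[
\int_0^1\Phi'(y)e^{-2\pi ijy}\,dy=\int_0^\infty e^{-u}u^{2\pi ij/\log L}\,du=\Gamma(1+2\pi ij/\log L),
\]
and the Gamma function has no zeros.
\end{proof}

The distributions $\nu_y$ increase stochastically with $y$. Hence $\dist(\nu_y,\nu_{y'})=|\Phi(y)-\Phi(y')|$, and the map $y\mapsto\nu_y$ is Lipschitz.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $y_*$ minimize $\phi$. Choose $K'>0$ with $\exp(-L^{K'-K})<\varepsilon/3$, and then $R>K'+1$ with $(K'+1)/(R-1)<\varepsilon/3$. Given $y=y(\rho)$, take $z_1,z_2\in y_*+\Z$ with
\[
y-K'-1<z_1\le y-K',\qquad y+R-1<z_2\le y+R .
\]
Let $\alpha$ be the probability measure on $\{z_1,z_2\}$ with mean $y$. It gives $z_2$ mass less than $\varepsilon/3$. The mixture $\int\nu_z\,\alpha(dz)$ has mean $y+\min\phi$, and it gives $[y-K,\infty)$ mass less than $2\varepsilon/3$. Apply Theorem~\ref{mixture} with $\varepsilon/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
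By Theorem~\ref{main} and~\eqref{benchmark}, for each $\varepsilon>0$ the conclusion holds at all sufficiently large levels $y$ with $\phi(y)>\min\phi+\varepsilon$. By Lemma~\ref{philemma}, $\phi$ has only finitely many minimizers in a period. So the density of these levels tends to $1$ as $\varepsilon\to0$. Let $Y$ be the union of these sets of levels.
\end{proof}

\section{General theory: templates and fixed points}\label{general}

\subsection{Balance and monotonicity}

Put $\lambda_e:=n\rho x_e$. The \emph{degree} of server $v$ is $D_v:=\sum_{e\ni v}\lambda_e$, so the average degree is $L\rho$. Let $Q=(Q_v)$ be the stationary vector of queue lengths. Balancing upward and downward crossings gives, for $k\ge0$,
\begin{equation}\label{balance}
\Pb(Q_v=k+1)\le D_v\,\Pb(Q_v=k),\qquad
\sum_v\Pb(Q_v\ge k+1)=\sum_e\lambda_e\,\Pb\big(\min_{v\in e}Q_v\ge k\big).
\end{equation}
The case $k=0$ shows that the average idle probability is $1-\rho$.

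The system is \emph{monotone}. Drive two copies $Q\le Q'$ by the same arrivals, service clocks and tie-breaking orders. Suppose that a job joins $v$ in the first copy and that $Q_v=Q'_v$. In the second copy the competitors of $v$ are at least as long, so the job joins $v$ there too. Thus the coordinatewise order is preserved.

\subsection{Chains and blocks}

A queue of length $k$ wins a job against $L-1$ independent queues with distributions $\mu_1,\dots,\mu_{L-1}$ with probability
\[
h(k;\mu_1,\dots,\mu_{L-1}):=\int_0^1\prod_{i=1}^{L-1}\big(\mu_i(>k)+u\,\mu_i(k)\big)\,du .
\]
This \emph{winning probability} is nonincreasing in $k$, increases when the $\mu_i$ increase stochastically, and lies between $\prod_i\mu_i(>k)$ and $\prod_i\mu_i(\ge k)$. We abbreviate $h_\mu(k):=h(k;\mu,\dots,\mu)$. Then
\begin{equation}\label{hsum}
L\,\mu(k)\,h_\mu(k)=\mu(\ge k)^L-\mu(>k)^L .
\end{equation}

Let $\beta$ be a bounded, nonincreasing, nonnegative function on $\Z$ or on $\N=\{0,1,\dots\}$. The \emph{$\beta$-chain} moves from $k$ to $k+1$ at rate $\beta(k)$, and to $k-1$ at rate $1$ if $k-1$ is in the state space. The \emph{$\beta$-block} has $L$ coordinates, each of which makes these moves independently. In addition, at rate $\frac12$ a uniformly chosen minimal coordinate is raised by $1$.

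In both processes any two states can reach a common state, so there is at most one stationary distribution. By the \emph{stationary law} we mean the stationary distribution of a single coordinate.

Fix $\theta:=L-0.55$, so that $1<\theta<L-\frac12$ and $\theta^2>L$. Call $\beta$ \emph{admissible} if it is defined on $\Z$, with $\beta(-\infty)>\theta$ and $\beta(+\infty)=0$.

\begin{lemma}\label{chains}
The following holds both for chains and for blocks.
\begin{enumerate}[label=(\roman*)]
\item For admissible $\beta$ the stationary law exists, and it is stochastically nondecreasing in $\beta$.
\item Let $\beta_j$ be defined on $\Z$ with $\kappa_j=0$, or on $\N$ with integers $\kappa_j\to\infty$. Suppose that $\beta_j(\kappa_j+\cdot)$ converges pointwise to an admissible $\beta$. Then the stationary law for $\beta_j$, shifted by $-\kappa_j$, converges to the stationary law for $\beta$. Moreover, there is $C$ such that for all large $j$ and all $k\ge0$,
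\begin{equation}\label{tails}
\Pb(X\le\kappa_j-k)\le C\theta^{-k},\quad
\Pb(X\ge\kappa_j+k)\le C(\tfrac34)^k,\quad
\Pb(X,X'\le\kappa_j-k)\le C\theta^{-2k}.
\end{equation}
Here $X$ is a stationary coordinate for $\beta_j$, and in a block $X'$ is another one.
\end{enumerate}
\end{lemma}
\begin{proof}
In (ii) there is $J$ with $\beta_j(\kappa_j-J)\ge\theta$ and $\beta_j(\kappa_j+J)\le\frac14$ for all large $j$. The relation $\pi(k+1)=\beta_j(k)\pi(k)$ then defines a stationary law of the $\beta_j$-chain that obeys the first two bounds. The same is true for the $(\beta_j+\frac12)$-chain.

The block can be coupled so that it lies above $L$ independent $\beta_j$-chains, while each of its coordinates lies below a $(\beta_j+\frac12)$-chain. So it has a stationary distribution, and~\eqref{tails} holds. The shifted stationary distributions are therefore tight. Every limit point solves the balance equations for $\beta$, so they converge.

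A constant sequence gives existence in (i). Monotonicity in $\beta$ follows from the coupling above, with the external births of equal coordinates coupled maximally.
\end{proof}

\subsection{Templates}

\begin{defn}
A \emph{template} consists of a finite set of classes $c$, some of which are designated \emph{block classes}, masses $a_c>0$ with sum $1$, and rates $\gamma_{cc'}\ge0$ for the ordered pairs of classes.
\end{defn}

For large $n$, a template defines a system with $n$ servers. Divide the servers into classes of sizes $a_cn+O(1)$, and divide each block class into blocks of $L$ servers. There are two kinds of arrival streams.
\begin{itemize}
\item Stream $(c,c')$ has rate $n\gamma_{cc'}$. A job in it draws one server uniformly from $c$ and then $L-1$ further distinct servers uniformly from $c'$.
\item Each block class $c$ has a stream of rate $na_c/(2L)$. A job in it draws a uniformly chosen block of $c$. So the rate per block tends to $\frac12$.
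\end{itemize}
Together the streams define a vector $x^{(n)}\in\Delta_m$. The limiting degree of a server of class $c$, and the load, are
\[
D_c=\tfrac12\mathbf 1_{\{c\text{ is a block class}\}}+\frac1{a_c}\sum_{c'}\big(\gamma_{cc'}+(L-1)\gamma_{c'c}\big),
\qquad\rho=\frac1L\sum_ca_cD_c .
\]
From now on, rates of streams are divided by $n$. The template is \emph{stable} if the rate of each stream can be divided among the classes it samples so that every class $c$ receives less than $a_c$ in total.

A \emph{fixed point} is a family $(\pi_c)$ of distributions on $\N$ such that each $\pi_c$ is the stationary law of the $\beta_c$-chain, or of the $\beta_c$-block if $c$ is a block class, where
\begin{equation}\label{betadef}
\beta_c(k):=\frac1{a_c}\sum_{c'}\Big(\gamma_{cc'}\,h_{\pi_{c'}}(k)+(L-1)\gamma_{c'c}\,h(k;\pi_{c'},\pi_c,\dots,\pi_c)\Big).
\end{equation}
At a fixed point, jobs join class $c$ at total rate $a_c(1-\pi_c(0))$. The winning probabilities of the $L$ servers sampled by a job add up to $1$ in expectation. Hence
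\begin{equation}\label{idle}
\sum_ca_c\pi_c(0)=1-\rho .
\end{equation}

\begin{proposition}\label{meanfield}
For a stable template and all large $n$, the system has a stationary distribution. Every sequence $n\to\infty$ has a subsequence along which $\dist(\pi_{x^{(n)}},\sum_ca_c\pi_c)\to0$ for some fixed point $(\pi_c)$.
\end{proposition}
\begin{proof}
Call a block, or a single server outside the block classes, a \emph{unit}. The system is invariant under permuting the units of a class and the servers of a block. All constants below are independent of $n$.

\emph{Moments.} By stability there is $\rho'<1$ such that, for large $n$, each job can be split fractionally over its sampled servers with every server receiving rate at most $\rho'$. Fix $\zeta\in(1,1/\rho')$. A minimum is at most any weighted average, so the drift of $\sum_v\zeta^{Q_v}$ is at most
\[
(\zeta-1)\sum_v\big(\rho'\zeta^{Q_v}-\zeta^{Q_v-1}+\zeta^{-1}\big).
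\]
By Foster's criterion a stationary distribution exists, and $\frac1n\sum_v\Ex\zeta^{Q_v}\le1/(1-\zeta\rho')$. By symmetry, $\Ex\zeta^{Q_v}\le C$ for every $v$.

\emph{Relaxation.} Couple a stationary copy $Q(t)$ with a copy $Q^0(t)\le Q(t)$ that starts empty. Put
\[
\delta_k(t):=\frac1n\sum_v\Pb\big(Q^0_v(t)<k\le Q_v(t)\big).
\]
Then $\delta_0=0$. Each $\delta_k$ is nonincreasing, because $Q^0(t)$ increases stochastically with $t$. Let $D$ bound all degrees. Subtracting the identity in~\eqref{balance} from the forward equation gives
\[
\frac{d}{dt}\,\frac1n\sum_v\Ex(Q^0_v(t)-k)_+
=\delta_{k+1}-\frac1n\sum_e\lambda_e\,\Pb\big(\min_{v\in e}Q_v^0<k\le\min_{v\in e}Q_v\big)
\ge\delta_{k+1}-D\delta_k .
\]
The differentiated quantity is bounded. By induction $\int_0^\infty\delta_k\,dt\le C_k$, so $\delta_k(t)\le C_k/t$. With the moment bound and symmetry, we get $\Pb(Q^0_v(t)\ne Q_v(t))\to0$ as $t\to\infty$, uniformly in $v$ and $n$.

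\emph{Independence.} Fix $t$ and a unit, and explore backwards from time $t$. Start with this unit. Whenever a job has sampled a unit already found, add all units sampled by that job. The events in the resulting cluster determine $Q^0(t)$ on the unit.

The size of the cluster is dominated by a pure birth process whose rates are linear and independent of $n$. New members come from uniform draws within classes. So the clusters of $L$ distinct units can be coupled with $L$ independent copies so that they differ with probability $o(1)$ as $n\to\infty$. By the relaxation bound, the \emph{stationary} states of $L$ distinct units are then asymptotically independent in total variation.

\emph{The limit.} Pass to a subsequence along which the stationary distribution of a unit of each class converges. Let $\pi_c$ be the limiting marginal of a server of class $c$. When a job of a stream $(c,c')$ samples a given server, its $L$ servers lie in distinct units with probability $1-O(1/n)$. By asymptotic independence, the balance equations of a unit of class $c$ converge to those of the $\beta_c$-chain or the $\beta_c$-block. So $(\pi_c)$ is a fixed point. The moment bound gives convergence in $\dist$.
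\end{proof}

\section{Proof of Theorem~\ref{mixture}: pumps}\label{bigproof}

\subsection{The level forced by a pump}

Write $h_y:=h_{\nu_y}$. The number $h_y(k)$ is strictly increasing in $y$ and strictly decreasing in $k$. Since $\nu_y(\ge k+1)=\nu_y(\ge k)^L$, identity~\eqref{hsum} gives
\[
\nu_y(k+1)=Lh_y(k)\,\nu_y(k),\qquad\sum_k\nu_y(k)h_y(k)=\frac1L .
\]
For $y\in\R$ and $t\in[0,1)$ we define two more distributions on $\Z$, using Lemma~\ref{chains}:
\begin{itemize}
\item $\mu_y$ is the stationary law of the $(L-\frac12)h_y$-block;
\item $\tau_{y,t}$ is the stationary law of the $L\big((1-t)h_y+t\,h_{\mu_y}\big)$-chain.
\end{itemize}
Thus $\mu_y$ describes a server in a block attached to a large group at level $y$. The law $\tau_{y,t}$ describes a single server attached partly to that group and partly to such blocks.

The sum $\sum_k\tau_{y,t}(k)h_{y'}(k)$ increases continuously and strictly from $0$ to $1$ as $y'$ runs through $\R$. So we can define $\sigma_t(y)$ as the unique $y'$ with
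\begin{equation}\label{sigmadef}
\sum_k\tau_{y,t}(k)\,h_{y'}(k)=\frac1L .
\end{equation}
This is the level of a second group against which the single server wins exactly its fair share of jobs. Since $\tau_{y,0}=\nu_y$, we have $\sigma_0(y)=y$.

\begin{lemma}\label{sigmalemma}
The function $\sigma_t(y)$ is continuous in $(y,t)$ and strictly increasing in $y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{chains}(ii), $\mu_y$ and then $\tau_{y,t}$ depend continuously on the parameters. So the left side of~\eqref{sigmadef} is jointly continuous. It is strictly monotone in $y'$, so $\sigma$ is continuous.

Let $y_1<y_2$. By Lemma~\ref{chains}(i), $h_{\mu_{y_1}}\le h_{\mu_{y_2}}$. As $t<1$, the birth rates defining $\tau_{y_2,t}$ are strictly larger than those defining $\tau_{y_1,t}$. So $\tau_{y_2,t}(k)/\tau_{y_1,t}(k)$ is strictly increasing in $k$. Since $h_{y'}$ is strictly decreasing, the left side of~\eqref{sigmadef} is strictly smaller for $y_2$ than for $y_1$. Hence $\sigma_t(y_2)>\sigma_t(y_1)$.
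\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{nontrivial}
For every $y\in\R$ there is $t\in(0,1)$ with $\sigma_t(y)\ne y$.
\end{lemma}
\begin{proof}
Put $u_j:=h_{\mu_y}(j)/h_y(j)-1$ and $g(k):=Lh_y(k)-1$. Both $\nu_y$ and $\mu_y$ have exponentially decaying left tails, so $\sum_{j<0}|u_j|<\infty$. For complex $t$ define
\[
\Pi_k(t):=\prod_{j<k}(1+tu_j),\qquad F(t):=\sum_{k\in\Z}\nu_y(k)\,g(k)\,\Pi_k(t).
\]
For $t$ in a bounded set, the products $\Pi_k(t)$ with $k\le0$ are uniformly bounded. Also,
\[
\nu_y(k+1)\Pi_{k+1}(t)=L\big((1-t)h_y(k)+t\,h_{\mu_y}(k)\big)\,\nu_y(k)\Pi_k(t),
\]
and the factor on the right tends to $0$ uniformly as $k\to\infty$. So $F$ is entire.

For $t\in[0,1)$, the same relation shows that $\tau_{y,t}(k)$ is a positive constant times $\nu_y(k)\Pi_k(t)$. Thus $\sigma_t(y)=y$ if and only if $F(t)=0$. By the identity theorem it suffices to find one complex number $t$ with $F(t)\ne0$. Choose $j_0$ such that $g(k)>0$ for all $k\le j_0$.

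\emph{Case 1: $u_j\ne0$ for some $j\le j_0$.} Since $u_j\to0$ as $j\to-\infty$, there is a smallest index $j\le j_0$ at which $|u_j|$ attains its maximum over $(-\infty,j_0]$. Put $t:=-1/u_j$. Then $1+tu_i>0$ for $i<j$, and $1+tu_j=0$. So $\Pi_k(t)>0$ for $k\le j$ and $\Pi_k(t)=0$ for $k>j$. Hence $F(t)>0$.

\emph{Case 2: $u_j=0$ for all $j\le j_0$.} Now each $\Pi_k$ is a nonzero polynomial, and $\Pi_k=1$ for $k\le j_0$.

We first show that $u_j>0$ for large $j$. The block moves from $(k,\dots,k)$ to $(k+1,\dots,k+1)$ in $L$ steps, each of rate at least $1/(2L)$, and its total jump rate is bounded. By the balance equations, the stationary probability of $(k,\dots,k)$ decays at most exponentially as $k\to\infty$. So the same holds for $h_{\mu_y}(k)\ge\mu_y(>k)^{L-1}$. In contrast, $h_y(k)\le\exp(-L^{k-y})$.

Choose $j_1>j_0$ with $u_j>0$ and $g(j)<0$ for all $j\ge j_1$. Then
\[
F(t)=\sum_{k<j_1}\nu_y(k)g(k)\Pi_k(t)-\Pi_{j_1}(t)\,S(t),\qquad
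S(t):=\sum_{k\ge j_1}\nu_y(k)\,|g(k)|\prod_{j_1\le j<k}(1+tu_j).
\]
The first sum is a polynomial. The power series $S$ has positive coefficients in every degree, so it outgrows every polynomial as $t\to+\infty$. Hence $F(t)\ne0$ for large real $t$.
\end{proof}

Call $y$ and $y'$ \emph{linked} if $y'=\sigma_t(y)$ or $y=\sigma_t(y')$ for some $t\in[0,1)$.

\begin{lemma}\label{linked}
Any two real numbers are joined by a finite sequence in which consecutive terms are linked.
\end{lemma}
\begin{proof}
As $\R$ is connected, it suffices to show that each $y$ is linked to all points near it. Take $t_0$ from Lemma~\ref{nontrivial}, and suppose that $\sigma_{t_0}(y)>y$; the other case is symmetric. By the intermediate value theorem, every $y'\in[y,\sigma_{t_0}(y)]$ equals some $\sigma_t(y)$. If $y'<y$ is close to $y$, then $\sigma_0(y')<y<\sigma_{t_0}(y')$, so $y=\sigma_t(y')$ for some $t$.
\end{proof}

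\subsection{The template}

Fix $z_0,\dots,z_r\in\R$ with consecutive terms linked. For $1\le i\le r$, write $\{i-1,i\}=\{i^-,i^+\}$ and choose $t_i\in[0,1)$ so that
\[
z_{i^+}=\sigma_{t_i}(z_{i^-}).
\]
Fix also $\alpha_0,\dots,\alpha_r>0$ with sum $1$, and put $\bar z:=\sum_i\alpha_iz_i$.

We consider a sequence of loads $\rho\to1$ and integers $N\to\infty$ with $y(\rho)-N\to\bar z$. All limits in this subsection are taken along this sequence. By~\eqref{nudef},
\begin{equation}\label{load}
1-\rho\sim(L-1)L^{-N-\bar z}.
\end{equation}
Put $\eta:=N^{-1/4}$ and $M:=1-r\eta-r\eta^2$. The template has the following classes:
\begin{itemize}
\item large classes $B_0,\dots,B_r$, of masses $\alpha_0M,\dots,\alpha_rM$;
\item block classes $P_1,\dots,P_r$, each of mass $\eta$;
\item classes $W_1,\dots,W_r$, each of mass $\eta^2$.
\end{itemize}
Only the $P_i$ are block classes. The pair $P_i,W_i$ is the $i$-th pump. For $1\le i\le r$ set
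\begin{align*}
\gamma_{W_iB_{i^+}}&:=\eta^3, &
\gamma_{W_iB_{i^-}}&:=(1-t_i)(L\eta^2-\eta^3),\\
\gamma_{W_iP_i}&:=t_i(L\eta^2-\eta^3), &
\gamma_{P_iB_{i^-}}&:=(L-\tfrac12)\eta-(L-1)\gamma_{W_iP_i}.
\end{align*}
Then $D_{P_i}=D_{W_i}=L$. Finally, choose $\gamma_{B_iB_i}=\alpha_iM(1+O(\eta))$ so that
\begin{equation}\label{degrees}
D_{B_i}=L\Big(1+\frac{(\bar z-z_i)\log L}{N}-\frac{1-\rho}{M}\Big).
\end{equation}
All other rates are zero. For large $N$ the rates are nonnegative, and the load is exactly $\rho$.

The template is stable for large $N$. Indeed, splitting each job equally over its $L$ servers gives class $c$ the rate $a_cD_c/L=a_c\rho+O(\eta^4)$, and the errors sum to zero. The streams $(P_i,B_{i^-})$, $(W_i,B_{i^-})$ and $(W_i,B_{i^+})$ form a spanning tree on the classes, and each has rate at least $\eta^3$. Moving amounts of order $\eta^4$ along this tree gives every class exactly $a_c\rho<a_c$.

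\begin{proposition}\label{asymptotics}
For each term of the sequence, let $(\pi_c)$ be any fixed point of this template. Then
\[
\dist\Big(\sum_ca_c\pi_c,\ \sum_{i=0}^r\alpha_i\,\nu_{N+z_i}\Big)\to0 .
\]
\end{proposition}
\begin{proof}
It suffices to prove that every subsequence has a further subsequence along which this holds. So we pass to subsequences freely. By~\eqref{betadef}, uniformly in $k$,
\begin{equation}\label{rates}
\begin{gathered}
\beta_{B_i}=L\,h_{\pi_{B_i}}+O(\eta),\qquad
\beta_{P_i}=(L-\tfrac12)\,h_{\pi_{B_{i^-}}}+O(\eta),\\
\beta_{W_i}=L\big((1-t_i)h_{\pi_{B_{i^-}}}+t_i\,h_{\pi_{P_i}}\big)+O(\eta).
\end{gathered}
\end{equation}

\emph{Step 1: the shape of each class.} Put $s_k:=\pi_{B_i}(\ge k)$. By~\eqref{rates} and~\eqref{hsum},
\[
s_{k+1}=\sum_{j\ge k}\beta_{B_i}(j)\,\pi_{B_i}(j)=s_k^L+O(\eta),
\]
uniformly in $k\ge0$. Let $\kappa_i$ be the largest $k$ with $s_k\ge\frac12$. As $s_0=1$, we have $s_k\to1$ for each fixed $k$, so $\kappa_i\to\infty$.

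Along a subsequence, $s_{\kappa_i+k}$ converges to some $\tilde s_k$ for each $k\in\Z$. The limits satisfy $\tilde s_{k+1}=\tilde s_k^L$ and $\tilde s_0\ge\frac12\ge\tilde s_1$. Hence $0<\tilde s_0<1$, and $\tilde s_k=\nu_y(\ge k)$ for some $y$.

Now apply Lemma~\ref{chains}(ii), with~\eqref{rates}, first to the $B_i$, then to the $P_i$, and then to the $W_i$. It gives the bounds~\eqref{tails}, centred at $\kappa_i$ for $B_i$ and at $\kappa_{i^-}$ for $P_i$ and $W_i$.

\emph{Step 2: the pumps fix the relative levels.} A job of the stream $(W_i,B_{i^+})$ joins $W_i$ with probability
\[
\omega_i:=\sum_k\pi_{W_i}(k)\,h_{\pi_{B_{i^+}}}(k).
\]
Deleting this stream splits the classes into two sets with no stream between them. Let $A$ be the set containing $W_i$, and let $\Lambda$ be the total rate of the streams inside $A$. Counting jobs and counting sampled servers gives
\[
\sum_{c\in A}a_c(1-\pi_c(0))=\Lambda+\eta^3\omega_i,\qquad\sum_{c\in A}a_cD_c=L\Lambda+\eta^3 .
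\]
By~\eqref{idle}, \eqref{load} and~\eqref{degrees},
\[
\eta^3\Big(\omega_i-\frac1L\Big)=\sum_{c\in A}a_c\Big(1-\frac{D_c}L-\pi_c(0)\Big)=O(\eta^4).
\]
So $\omega_i\to1/L$. It follows that $\kappa_{i^+}-\kappa_{i^-}$ is bounded, since otherwise Step~1 would force $\omega_i$ to tend to $0$ or $1$ along a subsequence.

We may therefore assume that all $\kappa_i$ differ by constants from a single integer $\kappa$. The bounds~\eqref{tails} then hold for every class with centre $\kappa$. By Step~1 and Lemma~\ref{chains}(ii), there are $y_0,\dots,y_r$ such that, after shifting by $-\kappa$,
\[
\pi_{B_i}\to\nu_{y_i},\qquad\pi_{P_i}\to\mu_{y_{i^-}},\qquad\pi_{W_i}\to\tau_{y_{i^-},t_i}.
\]
Since $\omega_i\to1/L$, definition~\eqref{sigmadef} gives
\begin{equation}\label{relative}
y_{i^+}=\sigma_{t_i}(y_{i^-})\qquad(1\le i\le r).
\end{equation}

\emph{Step 3: the idle probabilities.} By~\eqref{tails}, every winning probability in~\eqref{betadef} is at least $1-C\theta^{k-\kappa}$ for $k\le\kappa$. For $c=B_i$ this gives $1-C\theta^{k-\kappa}\le\beta_c(k)/D_c\le1$. Hence, for large fixed $J$,
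\[
\pi_c(0)D_c^\kappa=\pi_c(\kappa-J)\,D_c^J\prod_{k=0}^{\kappa-J-1}\frac{D_c}{\beta_c(k)}
=\pi_c(\kappa-J)\,D_c^J\,\big(1+O(\theta^{-J})\big).
\]
Here $\pi_c(\kappa-J)D_c^J\to\nu_{y_i}(-J)L^J$. This last quantity tends to $(L-1)L^{-y_i}$ as $J\to\infty$. So
\begin{equation}\label{idleB}
\pi_{B_i}(0)\,D_{B_i}^\kappa\to(L-1)L^{-y_i}.
\end{equation}

For $c=W_i$ or $c=P_i$ we claim that
\begin{equation}\label{pumprec}
\pi_c(k+1)\ge L\pi_c(k)-C'\theta^{2(k-\kappa)}\qquad(0\le k<\kappa).
\end{equation}
For $W_i$ this follows from $\beta_c(k)\ge L(1-C\theta^{k-\kappa})$ and $\pi_c(k)\le C\theta^{k-\kappa}$. For $P_i$, the same argument shows that $\beta_c$ contributes at least $(L-\frac12)\pi_c(k)-O(\theta^{2(k-\kappa)})$ to the upward flow from $k$. A coordinate at $k$ also receives the extra job of its block whenever all other coordinates exceed $k$. By the third bound in~\eqref{tails}, this contributes at least $\frac12\pi_c(k)-O(\theta^{2(k-\kappa)})$. This proves~\eqref{pumprec}.

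Divide~\eqref{pumprec} by $L^{k+1}$ and sum over $k$. As $\theta^2>L$, we obtain $\pi_c(0)=O(L^{-\kappa})$.

\emph{Step 4: the load fixes the absolute levels.} By~\eqref{idle} and Step~3,
\begin{equation}\label{total}
(1-\rho)L^\kappa=(L-1+o(1))\sum_i\alpha_iL^{-y_i}\Big(\frac L{D_{B_i}}\Big)^{\kappa}+O(\eta),
\end{equation}
where the last term is nonnegative. By~\eqref{degrees}, $(L/D_{B_i})^\kappa=e^{O(\kappa/N)}$. Taking logarithms and using~\eqref{load} gives $|\kappa-N|=O(1+\kappa/N)$, and therefore $\kappa-N=O(1)$.

Along a subsequence $\kappa-N$ is constant, so in Step~2 we may take $\kappa=N$. Then $(L/D_{B_i})^N\to L^{z_i-\bar z}$ by~\eqref{degrees}. In the limit, \eqref{total} and~\eqref{load} give
\[
\sum_i\alpha_iL^{z_i-y_i}=1 .
\]
Both $(y_i)$ and $(z_i)$ satisfy~\eqref{relative}, and each $\sigma_{t_i}$ is strictly increasing. So the differences $y_i-z_i$ are all positive, all negative or all zero. The last display leaves only $y_i=z_i$ for all $i$.

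Thus $\pi_{B_i}$, shifted by $-N$, converges to $\nu_{z_i}$. The pumps have total mass $O(\eta)$, and all classes have uniformly exponential tails around $N$. This gives convergence in $\dist$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{mixture}]
Suppose that the theorem fails for some $R$ and $\varepsilon$. Then there are loads $\rho_j\to1$ and measures $\alpha^{(j)}$ such that, for each $j$, no suitable $x$ exists for infinitely many $n$.

Put $N_j:=\lfloor y(\rho_j)\rfloor$. Along a subsequence, $\alpha^{(j)}$ shifted by $-N_j$ converges weakly to a compactly supported measure $\alpha$. Its mean is $\bar z:=\lim_j(y(\rho_j)-N_j)$. Since $z\mapsto\nu_z$ is Lipschitz, the shifted mixtures converge in $\dist$ to $\int\nu_z\,\alpha(dz)$.

Approximate $\alpha$ by a finitely supported measure with mean $\bar z$. By Lemma~\ref{linked} there is a sequence $z_0,\dots,z_r$, with consecutive terms linked, that visits its support and also visits points on both sides of $\bar z$. Some strictly positive probability vector on this sequence has mean $\bar z$. Mixing in a small multiple of that vector, we obtain weights $\alpha_i>0$ with $\sum_i\alpha_i=1$, $\sum_i\alpha_iz_i=\bar z$ and
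\[
\dist\Big(\sum_i\alpha_i\nu_{z_i},\int\nu_z\,\alpha(dz)\Big)<\frac\varepsilon2 .
\]

For each large $j$, form the template above with $\rho=\rho_j$ and $N=N_j$. Apply Proposition~\ref{meanfield} along the values of $n$ for which no suitable $x$ exists. It yields a fixed point $(\pi_c)$ with $\dist(\sum_ca_c\pi_c,\int\nu_z\,\alpha^{(j)}(dz))\ge\varepsilon$. For large $j$ this contradicts Proposition~\ref{asymptotics}.
\end{proof}

\section{Proof of Proposition~\ref{bounds}}\label{boundsproof}

\begin{proof}[Proof of (i)]
If $x$ is transitive, then all degrees equal $L\rho$. The drift argument in the proof of Proposition~\ref{meanfield}, with equal splitting, shows that a stationary distribution exists.

We use a theorem of Harris~\cite{Harris}. It concerns a monotone continuous-time Markov chain on a finite partially ordered set that jumps only between comparable states. If increasing functions are nonnegatively correlated under the initial distribution, then they remain so at all times.

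Apply it to the system started empty, with queues truncated at a finite buffer. Let the buffer and then the time tend to infinity. We get $\Pb(\min_{v\in e}Q_v\ge k)\ge\prod_{v\in e}\Pb(Q_v\ge k)$. By transitivity, $s_k:=\Pb(Q_v\ge k)$ does not depend on $v$. So~\eqref{balance} gives $s_{k+1}\ge\rho s_k^L$, and hence
\[
s_k\ge\rho^{(L^k-1)/(L-1)}\ge\rho^{L^k/(L-1)}=\nu_{y(\rho)}(\ge k).
\]
The first part of~\eqref{benchmark} follows by summing over $k\ge1$ and using~\eqref{Phi}. The second follows by taking $k=\lceil y-K\rceil$; it is trivial if this integer is negative.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $\ell:=\log\frac1{1-\rho}$. We have
\[
q^*(\rho)\le\sum_{j\ge0}e^{-(1-\rho)L^j}\le1+\frac1{\log L}\int_{1-\rho}^\infty\frac{e^{-u}}u\,du\le1+\frac{\ell+1}{\log L}.
\]
So it suffices to prove $q(x,\rho)\log L\ge\ell-5$. We may assume that $\ell\ge5$ and that a stationary distribution exists.

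Fix a server $v$ with degree $D$ and idle probability $p$. Put $u:=p/(1-\rho)$ and $w:=1+(1-D/L)/\log L$, and note that $w\le1+1/\log2$. We claim that
\begin{equation}\label{tangent}
\Ex Q_v\,\log L\ge w(\ell-\tfrac32)-u-\tfrac52 .
\end{equation}
This is trivial if $w\le0$. Otherwise put $b:=(\log L)/w$, so that $b>0.28$. Then $D\le e^b$. This is clear for $D\le1$. For $D>1$, put $a:=\log(D/L)$. Then $1-D/L\le-a$, and so
\[
w\log D\le\Big(1-\frac a{\log L}\Big)(\log L+a)\le\log L .
\]
By~\eqref{balance},
\[
\Pb(Q_v\le k)\le\frac{pe^{bk}}{1-e^{-b}}\le e^{b(k-z)},\qquad\text{where }z:=\frac{\log(1/p)-3/2}{b}.
\]
Hence $\Ex Q_v\ge\int_0^\infty(1-e^{b(s-z)})_+\,ds\ge z-1/b$. In other words, $\Ex Q_v\log L\ge w(\ell-\log u-\frac52)$. Now $w\log u\le u+w\log w-w$ and $w\log w<\frac52$, which gives~\eqref{tangent}.

Averaged over the servers, $u$ equals $1$ and $w$ is at least $1$. So averaging~\eqref{tangent} completes the proof.
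\end{proof}

\begin{proof}[Proof of (iii)]
Fix $n$ and $x$, and let $\rho\to0$. Comparison with a single server gives $\Pb(\sum_vQ_v\ge j)\le(n\rho)^j$. Write $\mathbf 1_S$ for the indicator vector of $S\subseteq[n]$. The balance equations give $\Pb(Q=\mathbf 1_{\{v\}})=D_v/2+O(\rho^2)$. For $e=\{u,v\}$ they then give
\[
\Pb(Q=\mathbf 1_e)=\tfrac14D_uD_v+\tfrac18\lambda_e(D_u+D_v)+O(\rho^3).
\]
Summing the identity in~\eqref{balance} over $k$, we find
\[
n\,q(x,\rho)=n\rho+\frac14\sum_{e=\{u,v\}}\lambda_eD_uD_v+\frac18\sum_vD_v\sum_{e\ni v}\lambda_e^2+O(\rho^4).
\]
Both sums are $\rho^3$ times a function of $x$. Two applications of Jensen's inequality give
\[
\sum_{e=\{u,v\}}x_eD_uD_v\ge\exp\Big(\frac1{n\rho}\sum_vD_v\log D_v\Big)\ge(2\rho)^2,
\]
with equality at $x^*$. This is a case of the Blakley--Roy inequality~\cite{BR}. The second sum is at least $\sum_vD_v^3/(n-1)\ge n(2\rho)^3/(n-1)$, with equality throughout only at $x^*$.
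\end{proof}

\section{The size of the saving}\label{size}

Let $G_L$ be the supremum of $q^*(\rho)-q(x,\rho)$ over all $n$, $x$ and $\rho$. Put $A_L:=\max\phi-\min\phi$. Theorem~\ref{main}, inequality~\eqref{benchmark} and Proposition~\ref{bounds}(ii) give
\[
0<A_L\le G_L\le1+\frac6{\log L}.
\]
For fixed $y\in(0,1)$, formula~\eqref{Phi} shows that $\Phi(y)\to0$ as $L\to\infty$. So $\phi(y)\to-y$, and $\liminf_{L\to\infty}A_L\ge1$. Therefore
\[
\lim_{L\to\infty}G_L=1 .
\]
The saving in Theorem~\ref{main} is thus best possible as $L\to\infty$. Table~\ref{table} gives approximate values of $A_L$, obtained from the first terms of the Fourier series in Lemma~\ref{philemma}. They are not used in any proof.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$L$ & $2$ & $3$ & $5$ & $10$ & $100$\\\hline
$A_L$ & $3.1\cdot10^{-6}$ & $4.8\cdot10^{-4}$ & $6.8\cdot10^{-3}$ & $0.036$ & $0.22$\\\hline
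\end{tabular}
\caption{\small The saving in mean queue length per server that Theorem~\ref{main} approaches at the loads least favourable to uniform sampling.}\label{table}
\end{table}

\section{Possible extensions}\label{extensions}

For fixed $L$ we do not know whether $y(\rho)+\min\phi$ is the true heavy-traffic optimum up to $o(1)$. In particular, we do not know whether $x^*$ can be beaten in the mean at the levels where $\phi$ is minimal.

Our vectors $x$ are nearly regular, since all degrees are $L+O(1/y(\rho))$, but their edge weights are very unequal. It would be interesting to find a counterexample in which $x$ is uniform on the edges of a simple graph. It is also open how small $n$ and $\rho$ can be in a counterexample.

Finally, the saving in the mean comes from the oscillation of $\phi$, which is caused by the integrality of queue lengths. For policies that compare continuous workloads we expect no such oscillation, so a counterexample for the mean would need a different idea. Pumps may still exist for such policies, and could then be used to lower quantiles.

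\end{document}
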